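\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}

\title{The Belavin--Drinfeld trichotomy in positive characteristic}
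\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a form of the Belavin--Drinfeld trichotomy for the classical Yang--Baxter equation over an algebraically closed field of characteristic $p>0$. It covers all finite-dimensional simple Lie algebras and all one-dimensional formal groups of spectral parameters, with no hypothesis on the pole. In particular, over a formal group of finite height at least $3$ every non-degenerate solution is equivalent to a constant one. We also show that the reduction of two-variable solutions to difference form fails in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

The classical Yang--Baxter equation for a Lie algebra $\g$ is the equation
\begin{equation}\label{cybe}
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0,
\end{equation}
where $r(u)$ is a function with values in $\g\otimes\g$, and $r^{ij}$ stands for $r(x_i-x_j)$ placed in the factors $i$ and $j$ of a triple tensor product. For a complex simple Lie algebra, Belavin and Drinfeld \cite{BD1} studied the meromorphic solutions whose general value is a non-degenerate tensor. They proved that such a solution is skew-symmetric, that it has a simple pole at $0$ with residue a multiple of the Casimir tensor, and that up to equivalence it is a rational, trigonometric or elliptic function. In \cite{BD2} they went on to show that non-degenerate solutions $r(x,y)$ in two variables can be brought to the form $r(x-y)$.

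An algebro-geometric approach to these results, through sheaves of Lie algebras on curves, goes back to Cherednik \cite{Ch} and was developed by Burban and Galinat \cite{BG}. Abedin \cite{Ab} used it to treat formal solutions in characteristic $0$ that are assumed to have a simple pole with Casimir residue, and obtained a new proof of the trichotomy. We are not aware of a corresponding theorem in characteristic $p>0$, even for $\mathfrak{sl}_n$, and our purpose is to establish one.

Three new difficulties arise there. The spectral parameter may vary in any one-dimensional formal group $F$, and these are no longer all isomorphic. They are classified by their height \cite{La}, and only the heights $1$, $2$ and $\infty$ come from one-dimensional algebraic groups. Next, poles need not be simple, as one sees by composing a solution with Frobenius. Finally, the structure theory by which Belavin and Drinfeld determine the pole is unavailable: many simple Lie algebras have zero Killing form, and for $p=2,3$ there is no classification to appeal to.

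Let $k$ be an algebraically closed field of characteristic $p>0$. A \emph{solution over $F$} is a Laurent series $r(u)$ satisfying \eqref{cybe}, the differences being taken in $F$ (see Definition \ref{defsol}). Our main result is:

\begin{theorem}[= Theorem \ref{main}]
Let $\g$ be a finite-dimensional simple Lie algebra over $k$, and $r$ a non-degenerate solution over $F$. If $r$ has no pole, it is equivalent to a constant solution. Otherwise the order of the pole is a power of $p$, and its leading coefficient is a non-degenerate invariant tensor. Moreover, $r$ is then equivalent to $R\circ\varphi$, where $R$ is a rational solution on an algebraic group $A$, the map $\varphi\colon F\to\widehat A$ is a homomorphism, and one of the following holds.
\begin{enumerate}
\item $F$ has infinite height and $A=\Ga$.
\item $F$ has height $1$ and $A=\Gm$.
\item $F$ has height $1$ or $2$ and $A$ is an extension of an elliptic curve by a torus.
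\end{enumerate}
The torus in (3) is trivial if all derivations of $\g$ are inner.
\end{theorem}

For the closest relatives of the complex simple Lie algebras we recover the familiar statement, and we determine exactly which formal groups occur.

\begin{theorem}[= Theorem \ref{classical}]
Assume $p>3$, and let $\g$ be the Lie algebra of a simple algebraic group, with non-degenerate Killing form. Every non-degenerate solution is equivalent to the pullback of a rational solution on $\Ga$, $\Gm$ or an elliptic curve. A non-degenerate solution over $F$ exists if and only if $F$ has height $1$ or $\infty$, or $F$ has height $2$ and $\g\cong\mathfrak{sl}_n$.
\end{theorem}

For other Lie algebras the departures from the complex statement are unavoidable. In Section \ref{examples} we exhibit non-degenerate constant solutions, solutions with a pole of order $p$ that do not come from Frobenius, and solutions in characteristic $2$ for which the torus in (3) cannot be removed. We also show there that the theorem of \cite{BD2} is false for Hamiltonian Lie algebras.

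The proof rests on the Lie algebra $W$ spanned by the components of $r$ and their iterated derivatives. Attaching a curve to the ring of multipliers of such an algebra is an idea of Ostapenko \cite{Os} and Abedin \cite{Ab}, modelled on a construction of Mumford \cite{Mu}. In their setting the position of $W$ among Laurent series is known in advance. We proceed in the opposite order. In Section \ref{algebra} we obtain multipliers from non-degeneracy alone, and in Section \ref{poles} we use them to determine the pole and then the position of $W$. In Section \ref{groups} we let $F$ act on the resulting curve and sheaf, and take for $A$ the Zariski closure of this action. This step replaces the use of the Killing form.

Section \ref{elliptic} describes the solutions of type (3). We do not attempt to list those of types (1) and (2). Since very little about $\g$ enters the argument, it also applies to simple Lie superalgebras, in characteristic $0$ as well; this is explained in the last section.

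\section{The Lie algebra of a solution}\label{algebra}

Until further notice $k$ is an algebraically closed field of characteristic $p\geq 0$. When $p=0$, the words `a power of $p$' mean $1$. We fix a simple Lie algebra $\g$ of finite dimension $N$ over $k$, and record the properties that will be used.
\begin{itemize}
\item[(S1)] The centre of $\g$ is trivial. In particular, $\g$ is not abelian.
\item[(S2)] The operators $\ad a$ generate the associative algebra $\End(\g)$.
\item[(S3)] The invariant tensors in $\g\otimes\g$ form a space of dimension at most $1$, and a nonzero one is non-degenerate and symmetric.
\end{itemize}
Property (S2) is Burnside's theorem. Property (S3) follows from Schur's lemma and the symmetry of invariant bilinear forms on a perfect Lie algebra. We denote by $\Aut(\g)$ the automorphism group scheme, which may be non-reduced.

Let $F$ be a one-dimensional commutative formal group law over $k$. We write $\oplus$ and $\ominus$ for its addition and subtraction. The series $x\ominus y$ is the product of $x-y$ and a unit of $k[[x,y]]$.

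\begin{definition}\label{defsol}
A \emph{solution over $F$} is an element $r\in\g\otimes\g\otimes k((u))$ such that \eqref{cybe} holds, where $r^{ij}$ is $r(x_i\ominus x_j)$ placed in the factors $i$ and $j$. It is \emph{non-degenerate} if it is a non-degenerate tensor over $k((u))$. It is \emph{skew} if $r(u)=-r^{\op}(\ominus u)$, where $\op$ exchanges the two factors. Two solutions $r,r'$ are \emph{equivalent} if
\[
r'(x\ominus y)=(g(x)\otimes g(y))\,r(x\ominus y)
\]
for some $g\in\Aut(\g)(k[[x]])$.
\end{definition}

Here \eqref{cybe} is an identity over the ring obtained from $k[[x_1,x_2,x_3]]$ by inverting the $x_i-x_j$. Exchanging the indices $1$ and $2$ and adding the result to \eqref{cybe}, we get
\begin{equation}\label{sym}
[r^{12}+r^{21},\,r^{13}+r^{23}]=0.
\end{equation}
Exchanging $1$ and $3$ shows that $r^{\op}(\ominus u)$ is again a solution.

Put $L=k((x))$. The formal group acts on $L$ by translation, and we define operators $\partial_n$ by
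\[
f(x\oplus y)=\sum_{n\geq 0}(\partial_nf)(x)\,y^n\in L[[y]].
\]
Two facts about them will be needed. By associativity of $F$,
\begin{equation}\label{iter}
\partial_i\partial_j=\binom{i+j}{i}\partial_{i+j}+\text{(a $k$-linear combination of the $\partial_n$ with $n<i+j$)}.
\end{equation}
Also, if $f$ has leading term $cx^n$, then the homogeneous part of lowest total degree in $f(x\oplus y)$ is $c(x+y)^n$. In particular, only constants satisfy $f(x\oplus y)=f(x)$.

From now on $r$ is a non-degenerate solution. We attach to it the following $k$-subspaces of $\g\otimes L$:
\[
W_0=\{(1\otimes\xi)\,r(x):\xi\in\g^*\},\qquad W_n=\sum_{i\leq n}\partial_iW_0,\qquad W=\bigcup_nW_n.
\]
Non-degeneracy means that $W_0\otimes_kL\to\g\otimes L$ is an isomorphism. By \eqref{iter} the space $W$ is stable under all $\partial_n$. Choose a basis $e_1,\dots,e_N$ of $\g$ and write
\begin{equation}\label{expand}
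r(x\ominus y)=\sum_{i\geq0}\sum_{a=1}^N w_{i,a}(x)\otimes e_a\,y^i.
\end{equation}
Since $\ominus y=-y+\cdots$, the $w_{i,a}$ with $i\leq n$ span $W_n$.

\begin{lemma}\label{subalg}
The space $W$ is a Lie subalgebra of $\g\otimes L$. If $r$ has no pole, so is each $W_n$.
\end{lemma}

\begin{proof}
Write \eqref{cybe} as $[r^{12},r^{13}]=-[r^{12}+r^{13},r^{23}]$, and expand $r^{12}$ and $r^{13}$ in powers of $x_2$ and $x_3$. The coefficient of $x_2^ix_3^j$ on the left is
\[
\sum_{a,b}[w_{i,a},w_{j,b}]\otimes e_a\otimes e_b.
\]
After multiplication by a power of $x_2-x_3$, the right hand side becomes a power series with coefficients in $W\otimes\g\otimes\g$. Multiplication by $x_2-x_3$ is injective on $Q[[x_2,x_3]]$ for every vector space $Q$. Reducing the first factor modulo $W$, we obtain $[w_{i,a},w_{j,b}]\in W$.

If $r$ has no pole, then $r^{23}$ is a power series. For $i,j\leq n$ the coefficient of $x_2^ix_3^j$ on the right therefore lies in $W_n\otimes\g\otimes\g$.
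\end{proof}

To produce multipliers we use Posner's theorem in the form given by Rowen \cite{Ro}: \emph{a prime ring satisfying a polynomial identity becomes a central simple algebra when the nonzero elements of its centre are inverted.} This way of applying it to non-associative algebras is well known; compare \cite{PS}.

\begin{proposition}\label{mult}
Let $U\subset\g\otimes L$ be a Lie subalgebra over $k$ that spans $\g\otimes L$ over $L$. Let $K$ be the fraction field of the ring $\{\lambda\in L:\lambda U\subset U\}$. Then the map $KU\otimes_KL\to\g\otimes L$ is an isomorphism. Consequently $U$ is finite-dimensional if and only if $K=k$, and in this case $\dim U=N$.
\end{proposition}

\begin{proof}
Let $M$ be the unital $k$-algebra generated by $\ad U$ in $\End(\g)\otimes L$. By (S2) it spans $\End(\g)\otimes L$. Hence it is prime and satisfies a polynomial identity, and its centre is $M\cap L$. Let $K'$ be the fraction field of this centre. We have $K'\subset K$ because $M$ preserves $U$.

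By the theorem just quoted $K'M$ is central simple over $K'$. Thus $K'M\otimes_{K'}L$ is simple, and embeds in $\End(\g)\otimes L$. As $\ad$ is injective by (S1), the surjection $K'U\otimes_{K'}L\to\g\otimes L$ is injective as well. It follows that an element of $L$ preserving $K'U$ lies in $K'$, so $K'=K$.

If $U$ is finite-dimensional, its multipliers are algebraic over $k$, and $K=k$. If $K=k$, the first statement gives $\dim U=N$.
\end{proof}

We reserve the notation
\[
O=\{\lambda\in L:\lambda W\subset W\}
\]
for the ring of multipliers of $W$, and $K$ for its fraction field. The next lemma is the way in which $O$ constrains $r$. Put $S=k[[x,y]][1/xy]$.

\begin{lemma}\label{kill}
Let $M$ be an $S$-module, and let $s\in\g\otimes\g\otimes M$ satisfy
\[
[w(x)\otimes1+1\otimes w(y),\,s]=0\quad\text{for all }w\in W.
\]
Then $(\lambda(x)-\lambda(y))\,s=0$ for all $\lambda\in O$.
\end{lemma}

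\begin{proof}
Apply the hypothesis to $\lambda w$, and subtract $\lambda(y)$ times the hypothesis for $w$. We find that $w(x)\otimes1$ commutes with $(\lambda(x)-\lambda(y))s$. Since $W$ spans $\g\otimes L$ over $L\subset S$, so does $a\otimes 1$ for every $a\in\g$. Now use (S1).
\end{proof}

\section{Solutions with and without poles}\label{poles}

We first dispose of the case where $r$ is a power series.

\begin{proposition}\label{regular}
If $r$ has no pole, it is equivalent to the constant solution $r_0=r(0)$.
\end{proposition}

\begin{proof}
By Lemma \ref{subalg} and Proposition \ref{mult} each $W_n$ has dimension $N$. Thus $W=W_0$, and this Lie algebra is simple because $W\otimes L\cong\g\otimes L$. Evaluation at $0$ is a homomorphism $W\to\g$. It is nonzero, since the $(\partial_nw)(0)$ are the Taylor coefficients of $w$, and so it is an isomorphism. Its inverse defines an element $g\in\Aut(\g)(k[[x]])$ with $g(0)=1$, and \eqref{expand} gives
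\[
r(x\ominus y)=(g(x)\otimes1)\,r(\ominus y).
\]
The same argument for the solution $r^{\op}(\ominus u)$ provides $h\in\Aut(\g)(k[[y]])$ with $h(0)=1$ and $r(x\ominus y)=(1\otimes h(y))\,r(x)$. Therefore
\[
r(x\ominus y)=(g(x)\otimes h(y))\,r_0,
\]
and $r_0$ is non-degenerate. It remains to see that $\theta=g^{-1}h$ is the identity.

Apply $g(x_1)^{-1}\otimes g(x_2)^{-1}\otimes h(x_3)^{-1}$ to \eqref{cybe}, and subtract the value of the result at $x_2=0$. With $s=(1\otimes(\theta(x_2)-1))\,r_0$ we obtain
\[
[s^{12},\,r_0^{13}+r_0^{23}]=0.
\]
As $r_0$ is non-degenerate, $s$ is invariant. If $\theta\neq1$, then (S3) shows that $\theta(y)=1+f(y)D$ with $0\neq f\in yk[[y]]$ and $D\in\End(\g)$ invertible. Since $\theta$ is an automorphism,
\[
f\cdot\bigl(D[a,b]-[Da,b]-[a,Db]\bigr)=f^2\cdot[Da,Db]\qquad(a,b\in\g).
\]
But $f$ and $f^2$ are linearly independent over $k$, so $\g$ would be abelian.
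\end{proof}

Constant solutions are restricted by a theorem of Kreknin \cite{Kr}: \emph{a Lie algebra graded by a finite cyclic group, with zero component in degree $0$, is solvable.}

\begin{proposition}\label{constant}
A non-degenerate constant solution is skew. If $\g$ has a nonzero invariant tensor and all its derivations are inner, there is no such solution.
\end{proposition}

\begin{proof}
By \eqref{sym} the tensor $r+r^{\op}$ is invariant. We may thus assume that $\g$ has a nonzero invariant tensor $\Omega$, and write $r+r^{\op}=c\,\Omega$. Write also $r=(B\otimes1)\Omega$. Then $B$ is invertible and $B+B^*=c$, the adjoint being taken for the form dual to $\Omega$. Contracting the last two factors of \eqref{cybe} with $a,b\in\g$ gives
\[
[Ba,Bb]=B\bigl([Ba,b]+[a,Bb]-c[a,b]\bigr).
\]

Suppose $c\neq0$. Then $1-cB^{-1}=-B^*B^{-1}$ is an automorphism of $\g$ without the eigenvalue $1$. Its generalized eigenspaces grade $\g$ by a finitely generated subgroup of $k^\times$. This group has cyclic torsion, so it has a finite cyclic quotient in which all eigenvalues remain nontrivial. This contradicts Kreknin's theorem.

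Hence $c=0$, and $B^{-1}$ is an invertible derivation. Such a derivation cannot be inner.
\end{proof}

\emph{For the rest of this section $r$ has a pole, of order $q\geq1$ and with leading coefficient $\Omega$.}

\begin{proposition}\label{pole}\hfill
\begin{enumerate}
\item The solution $r$ is skew.
\item The tensor $\Omega$ is invariant and non-degenerate, and $q$ is a power of $p$.
\item The field $K$ is contained in $k((x^q))$ and is different from $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The part of lowest degree in $r(x\oplus y)$ is $\Omega\,(x+y)^{-q}$, whose expansion in $y$ has infinitely many terms. Thus $W$ contains elements with poles of unbounded order, and $K\neq k$ by Proposition \ref{mult}.

Expand \eqref{sym} in powers of $x_3$. By \eqref{expand} the element $r(x\ominus y)+r^{\op}(y\ominus x)$ satisfies the hypothesis of Lemma \ref{kill} with $M=S[1/(x-y)]$. This module is torsion free and $O\neq k$, whence (1).

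Now write \eqref{cybe} as $[r^{12},r^{13}+r^{23}]=-[r^{13},r^{23}]$, and expand again in $x_3$. We get
\begin{equation}\label{polar}
[w(x)\otimes1+1\otimes w(y),\,r(x\ominus y)]\in\g\otimes\g\otimes S\qquad(w\in W).
\end{equation}
Multiply by $(x\ominus y)^q$ and set $y=x$. This shows that $\Omega$ is invariant under $W$, hence under $\g$, and it is non-degenerate by (S3). Invariance gives
\begin{equation}\label{casimir}
[\Omega^{12},\Omega^{13}]=-[\Omega^{12},\Omega^{23}]=[\Omega^{13},\Omega^{23}],
\end{equation}
and this tensor is nonzero by (S1). With $a=x_1-x_2$ and $b=x_2-x_3$, the part of lowest degree in \eqref{cybe} thus reduces to $(a+b)^q=a^q+b^q$. This proves (2).

By \eqref{polar}, Lemma \ref{kill} also applies to the class of $r(x\ominus y)$ with $M=S[1/(x-y)]/S$. Hence $(x-y)^q$ divides $\lambda(x)-\lambda(y)$ in $S$ for every $\lambda\in O$. In other words, $\lambda(x+\varepsilon)=\lambda(x)$ in $L[\varepsilon]/(\varepsilon^q)$. Writing $\lambda=\sum_{0\leq i<q}x^i\lambda_i$ with $\lambda_i\in k((x^q))$ and inspecting the highest power of $\varepsilon$, we find $\lambda=\lambda_0$.
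\end{proof}

Put
\[
t=x^q,\qquad V=k((t))\,W,\qquad V_+=V\cap\g[[x]].
\]
By Proposition \ref{mult} a basis of $W_0$ is a $K$-basis of $KW$. By Proposition \ref{pole} (3) it is also a $k((t))$-basis of $V$. As $\Omega$ is non-degenerate, a basis of $tW_0$ is a $k[[x]]$-basis of $\g[[x]]$. Therefore $V_+=k[[t]]\,tW_0$, and the leading term of every nonzero element of $V$ has the form $t^na$ with $a\in\g$.

When $q>1$, the space $W$ has $q$ times as many generators as are needed to produce these leading terms. Skew-symmetry shows that the others are redundant.

\begin{proposition}\label{decomp}
We have $V=W+V_+$ and $W\cap V_+=0$.
\end{proposition}

\begin{proof}
Let $\varepsilon^q=0$ as above. The substitution $x\mapsto x\oplus\varepsilon$ fixes $k((t))$, so it is $k((t))$-linear on $V$. Since $V\otimes_{k((t))}L=\g\otimes L$, there is a matrix $\sigma(x)\in\End(\g)\otimes L[\varepsilon]/(\varepsilon^q)$ such that
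\[
w(x\oplus\varepsilon)=\sigma(x)\,w(x)\qquad(w\in W).
\]
Applying this to the $\partial_nw$ gives $w(x\oplus y\oplus\varepsilon)=\sigma(x)\,w(x\oplus y)$. On the other hand, replacing $x$ by $x\oplus y$ gives $w(x\oplus y\oplus\varepsilon)=\sigma(x\oplus y)\,w(x\oplus y)$. Hence $\sigma(x\oplus y)=\sigma(x)$, so $\sigma$ does not depend on $x$, and
\begin{equation}\label{sigma}
r(u\oplus\varepsilon)=(\sigma\otimes1)\,r(u).
\end{equation}
As $r$ is skew, we deduce
\[
r(u\ominus\varepsilon)=-r^{\op}(\varepsilon\ominus u)=(1\otimes\sigma)\,r(u).
\]
In view of \eqref{expand}, this says that $W_{q-1}=W_0$.

For $0\leq i<q$ we have $\binom{qj+i}{i}=1$ in $k$. So \eqref{iter} and induction yield
\[
W=\sum_{j\geq0}\partial_{qj}W_0.
\]
Each $a\in\g$ is the coefficient of $t^{-1}$ in exactly one $w\in W_0$. Since $(x+y)^{-q}=(t+y^q)^{-1}$, the leading term of $\partial_{qj}w$ is $(-1)^jt^{-j-1}a$ for $a\neq0$. Thus every nonzero element of $W$ has a pole, and every $t^{-n}a$ with $n>0$ and $a\neq 0$ is the leading term of an element of $W$. Both claims follow.
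\end{proof}

\section{Passage to an algebraic group}\label{groups}

We continue to assume that $r$ has a pole, and measure orders of poles with respect to $t$.

\begin{proposition}\label{curve}
There is an integral projective curve $X$ with a smooth point $P$ such that $X\smallsetminus\{P\}=\Spec O$ and $\mathcal O_{X,P}=K\cap k[[t]]$. It carries a torsion free coherent sheaf of Lie algebras $\cA$ with
\[
\cA(X\smallsetminus\{P\})=W,\qquad \cA_P=KW\cap V_+.
\]
We have $H^0(X,\cA)=0$, and evaluation at $x=0$ identifies the fibre of $\cA$ at $P$ with $\g$.
\end{proposition}

\begin{proof}
If $\lambda\in O$ vanishes at $0$, a high power of $\lambda$ carries $W_0$ into $W\cap V_+=0$. Hence $O\cap k[[t]]=k$. As $O\neq k$, the orders of the elements of $K^\times$ form a group $d\Z$ with $d\geq1$. Choose elements of $W$ with leading terms $t^{-j}e_a$ for $1\leq j\leq d$ and $1\leq a\leq N$. Comparison of leading terms shows that they are linearly independent over $K$. Since $\dim_KKW=N$, we get $d=1$.

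It follows that $O$ has finite codimension in $k((t))/tk[[t]]$. Let $\lambda\in O$ have a pole of order $n>0$. Again by comparison of leading terms, $O$ and $W$ are finite over $k[\lambda]$, and $O$ has rank $n$. Thus $[K:k(\lambda)]=n$, and the $t$-adic place is the only pole of $\lambda$ in $K$. Adding this place to $\Spec O$ gives $X$, as in \cite{Mu}.

If $s\in K$ is a uniformizer at $P$, then $KW\cap V_+$ is freely generated over $\mathcal O_{X,P}$ by a basis of $sW_0$. This gives $\cA$ and its fibre at $P$. Finally, $H^0(X,\cA)=W\cap V_+=0$.
\end{proof}

\begin{remark}\label{invariant}
Replacing $r$ by an equivalent solution replaces $W$ by $gW$, by \eqref{expand}. Hence equivalent solutions have isomorphic pairs $(X,\cA)$.
\end{remark}

Let $A$ be a smooth connected commutative algebraic group. By a \emph{rational solution} on $A$ we mean a rational map $R$ from $A$ to $\g\otimes\g$ such that the $R(a_i-a_j)$ satisfy \eqref{cybe}. The following notion describes the ones we shall meet.

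\begin{definition}\label{defqp}
Let $C\subset A$ be a closed subgroup scheme such that $E=A/C$ has dimension $1$, and let $C\subset\Aut(\g)$ be a closed embedding under which $C$ fixes a nonzero invariant tensor $\Omega$. A skew rational solution $R$ on $A$ is \emph{quasi-periodic} with respect to $C$ if
\begin{enumerate}
\item $R(a+c)=(c\otimes1)\,R(a)$ for all scheme-theoretic points $c$ of $C$;
\item $R$ is regular outside $C$, and for some uniformizer $s$ of $E$ at $0$ the function $sR$ is regular along $C$, with value $\Omega$ at $0$.
\end{enumerate}
We denote by $\g_C$ the vector bundle on $E$ whose local sections are the $\g$-valued functions on $A$ with $f(a+c)=c\,f(a)$.
\end{definition}

\begin{theorem}\label{alg}
Every non-degenerate solution with a pole has the form $r=R\circ\varphi$, where $R$ is a quasi-periodic solution on a group $A$, and $\varphi\colon F\to\widehat A$ is a homomorphism with Zariski dense image. Moreover, $E=A/C$ is an open subset of $X$, on which $\cA$ restricts to $\g_C$.
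\end{theorem}

\begin{proof}
Let $B=k[y]/(y^n)$. The substitution $\tau\colon x\mapsto x\oplus y$ induces a $B$-linear automorphism of $W\otimes B$. For $\lambda\in O$ the element $\tau(\lambda)$ therefore preserves $W\otimes B$, so it lies in $O\otimes B$. Since $\tau$ is the identity modulo the nilpotent element $y$, it extends to all localizations of $O\otimes B$ and $W\otimes B$. It also preserves $k[[x]]\otimes B$, and hence the stalks at $P$. Thus $\tau$ is an automorphism of the pair $(X,\cA)\otimes B$, compatible with the bracket.

The automorphisms of the pair $(X,\cA)$ compatible with the bracket form a group scheme $\mathcal G$, locally of finite type over $k$. Indeed, this holds for the automorphisms of $X$ by \cite{MO}, and the functor of their liftings to $\cA$ is relatively affine and of finite type by (\cite{EGA}, 7.7.8--7.7.9). Letting $n$ vary, we obtain a point $\varphi(y)\in\mathcal G(k[[y]])$ with
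\[
\varphi(0)=1,\qquad \varphi(y\oplus z)=\varphi(y)\varphi(z).
\]
Let $A$ be the scheme-theoretic image of $\Spec k[[y]]$ in $\mathcal G$. It is integral. The induced maps $\Spec k[[y_1,\dots,y_m]]\to A^m$ are dominant, because $k[[y]]^{\otimes m}$ embeds in $k[[y_1,\dots,y_m]]$. Hence $A$ is a smooth connected commutative subgroup of $\mathcal G$; we write it additively.

The group $A$ acts on the functions on $X$ and on the sections of $\cA$. For $\lambda\in\mathcal O_{X,P}$ and $w\in\cA_P$, define rational functions on $A$ by
\[
\tilde\lambda(a)=(a\cdot\lambda)(P),\qquad\tilde w(a)=(a\cdot w)(P)\in\g,
\]
and extend this notation to $K$ and $KW$. By construction
\begin{equation}\label{tilde}
\tilde\lambda(\varphi(y))=\lambda(y),\qquad\tilde w(\varphi(y))=w(y).
\end{equation}
In particular $A$ does not fix $P$. Let $C$ be the stabilizer subgroup scheme of $P$. The orbit $E=A/C$ is then open in $X$.

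The group $C$ acts on the fibre $\g$ of $\cA$ at $P$. As $\cA$ is $A$-equivariant, $w\mapsto\tilde w$ identifies $\cA|_E$ with $\g_C$. Since $A$ is commutative, the kernel of $C\to\Aut(\g)$ acts trivially on $E$ and on $\g_C$. It then acts trivially on $(X,\cA)$, because $X$ is integral and $\cA$ is torsion free. So this kernel is trivial.

Put $R=\sum_a\tilde w_{0,a}\otimes e_a$. Then $r=R\circ\varphi$ by \eqref{tilde}, and by density $R$ is a skew rational solution. Condition (1) of Definition \ref{defqp} is clear. Condition (2) holds for a uniformizer with leading term $t$, since the $w_{0,a}$ are sections of $\cA(P)$. Finally, condition (1) and skew-symmetry give $R(a+c)=(1\otimes c^{-1})R(a)$. Therefore
\begin{equation}\label{cc}
(c\otimes c)\,R=R,
\end{equation}
and $C$ fixes $\Omega$.
\end{proof}

\emph{From here to the end of Section \ref{examples} we assume $p>0$.} The height of $F$ then leaves few possibilities for $A$.

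\begin{theorem}\label{main}
Let $r$ be a non-degenerate solution over $F$. If $r$ has no pole, it is equivalent to a constant solution. Otherwise the order of the pole is a power of $p$, its leading coefficient is a non-degenerate invariant tensor, and $r$ is equivalent to $R\circ\varphi$. Here $R$ is a quasi-periodic solution on a group $A$, the map $\varphi\colon F\to\widehat A$ is a homomorphism, and one of the following holds.
\begin{enumerate}
\item $F$ has infinite height and $A=\Ga$.
\item $F$ has height $1$ and $A=\Gm$.
\item $F$ has height $1$ or $2$, the group $A$ is an extension of an elliptic curve by a torus, and $H^0(E,\g_C)=0$.
\end{enumerate}
The torus in (3) is trivial if all derivations of $\g$ are inner.
\end{theorem}

\begin{proof}
By Propositions \ref{regular} and \ref{pole}, we only have to simplify the group given by Theorem \ref{alg}. The composite $F\to\widehat E$ is nonzero, so $F$ and $\widehat E$ have the same height.

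Suppose that $A=A'\times H$ with $H\subset C$, and write $\varphi=(\varphi',g)$. By quasi-periodicity and \eqref{cc},
\[
R(\varphi(x\ominus y))=(g(x)\otimes g(y))\,R(\varphi'(x\ominus y)).
\]
Up to equivalence we may then replace $A$ by $A'$, and $C$ by $C\cap A'$.

Assume first that $F$ has infinite height, that is, $[p]_F=0$. By density $A$ is killed by $p$. Hence $A\cong\Ga^n$ (\cite{Se}, Chapter VII, \S2) and $E\cong\Ga$. The map $A\to E$ has the form $f_1(a_1)+\dots+f_n(a_n)$ with additive polynomials $f_i$. If $i\neq j$ and $\deg f_i\geq\deg f_j>0$, a substitution $a_j\mapsto a_j+ca_i^{p^m}$ lowers $\deg f_i$. After finitely many steps only one $f_i$ is nonzero. The other coordinates span a factor $H\subset C$, and we are in case (1).

Assume now that $F$ has finite height. Every homomorphism $\psi\colon F\to\widehat{\mathbb G}_a$ vanishes, because $\psi\circ[p]_F=0$. As $A/pA$ is a power of $\Ga$, density forces $A=pA$. The unipotent radical $U$ of the affine part of $A$ is killed by some $p^n$. So $A=p^nA$ is a quotient of $A/U$, and is therefore semi-abelian.

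Recall that $C$ is affine. If $E$ is affine too, then $A$ is a torus. The subtorus $H=C^\circ_{\mathrm{red}}$ is a direct factor of codimension $1$, and we are in case (2). If $E$ is an elliptic curve, then the maximal torus $T$ of $A$ lies in $C$, and $A/T\to E$ is an isogeny. Moreover $X=E$, so $H^0(E,\g_C)=0$ by Proposition \ref{curve}. This is case (3).

In the last case, suppose that all derivations are inner. Then $\Lie T$ is a subspace of $\g$ fixed by the commutative group $C$. Its elements define constant sections of $\g_C$, so $T$ is trivial.
\end{proof}

\section{Elliptic solutions}\label{elliptic}

The vanishing condition in case (3) is also sufficient. The argument is the one used over $\mathbb C$ in (\cite{BD1}, \S5).

\begin{proposition}\label{exist}
Let $A$, $C$ and $\Omega$ be as in Definition \ref{defqp}. Assume that $E$ is an elliptic curve and $H^0(E,\g_C)=0$. Then there is a quasi-periodic solution on $A$, unique up to a scalar.
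\end{proposition}

\begin{proof}
The bundle $\g_C$ is self-dual, so it has degree $0$, and $H^1(E,\g_C)=0$ as well. A section with at most a simple pole at $0$ thus exists and is unique for each prescribed polar part. Once $s$ is chosen, conditions (1) and (2) of Definition \ref{defqp} therefore determine a unique function $R$. Uniqueness persists after base change, which gives \eqref{cc}. It follows that $-R^{\op}(-a)$ satisfies the same two conditions, so $R$ is skew.

Fix points $a_2,a_3\in A(k)$ with distinct images in $E$, and put $\rho=R(a_2-a_3)$. As a function of $a_1$, the left hand side of \eqref{cybe} is a rational section of $\g_C\otimes\g\otimes\g$. It has at most simple poles, located at the images of $a_2$ and $a_3$. The polar coefficients are
\[
[\Omega^{12},\,\rho^{13}+\rho^{23}]\qquad\text{and}\qquad[\Omega^{13},\,\rho^{21}+\rho^{23}],
\]
where skew-symmetry was used for the second. Both vanish because $\Omega$ is invariant. The section is thus regular, and hence zero.
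\end{proof}

The condition can be read off from the action of $C$. Write $C=D\times U$ with $D$ diagonalizable and $U$ unipotent. The characters $\chi$ of $D$ define line bundles $L_\chi\in\Pic^0(E)$, and $\chi\mapsto L_\chi$ is a homomorphism. The summand of $\g_C$ coming from the weight space $\g_\chi$ is an iterated extension of copies of $L_\chi$. Thus
\begin{equation}\label{weights}
H^0(E,\g_C)=0\iff L_\chi\text{ is nontrivial for every weight $\chi$ of $D$ on }\g.
\end{equation}

\begin{corollary}\label{heighttwo}
Let $F$ have height $2$. There is a non-degenerate solution with a pole over $F$ if and only if $\g$ has two commuting automorphisms of order prime to $p$ that fix a nonzero invariant tensor but have no common nonzero fixed vector.
\end{corollary}

\begin{proof}
A solution with a pole falls under case (3) of Theorem \ref{main}, with $E$ supersingular. The $L_\chi$ form a finitely generated group $\Lambda\subset\Pic^0(E)$, whose torsion subgroup embeds in $(\Z/n)^2$ for some $n$ prime to $p$. Choose a complement to the torsion subgroup. For a large prime $\ell$, this complement has a homomorphism to $\Z/\ell$ that kills none of a given finite set of nonzero elements. By \eqref{weights} we obtain a homomorphism $\Lambda\to(\Z/n\ell)^2$ that kills no weight of $\g$. Dually we get two elements of $D(k)$ as required.

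Conversely, let the two automorphisms have order dividing $n$, with $n$ prime to $p$. Choose a supersingular curve $E'$; then $\widehat{E'}\cong F$. The automorphisms define a homomorphism $E'[n]\to\Aut(\g)$. Let $A$ be the quotient of $E'$ by its kernel, and $C$ the image of $E'[n]$ in $A$. As $A$ is complete, $H^0(A/C,\g_C)=\g^C=0$, and Proposition \ref{exist} applies.
\end{proof}

\begin{theorem}\label{classical}
Assume $p>3$, and let $\g$ be the Lie algebra of a simple algebraic group, with non-degenerate Killing form. Every non-degenerate solution is equivalent to the pullback of a rational solution on $\Ga$, $\Gm$ or an elliptic curve. A non-degenerate solution over $F$ exists if and only if $F$ has height $1$ or $\infty$, or $F$ has height $2$ and $\g\cong\mathfrak{sl}_n$.
\end{theorem}

\begin{proof}
The algebra $\g$ is simple, and all its derivations are inner because its Killing form is non-degenerate. Proposition \ref{constant} and Theorem \ref{main} give the first statement, and they exclude the finite heights greater than $2$.

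Let $\Omega$ be the Casimir tensor, $\Omega_{\mathfrak h}$ its Cartan part, and $e_\alpha,e_{-\alpha}$ dual root vectors. The standard solutions
\[
\frac{\Omega}{u}\quad\text{on }\Ga,\qquad \frac{\Omega}{z-1}+\frac{\Omega_{\mathfrak h}}{2}+\sum_{\alpha>0}e_\alpha\otimes e_{-\alpha}\quad\text{on }\Gm
\]
take care of the heights $\infty$ and $1$.

For height $2$ we apply Corollary \ref{heighttwo}. If $\g=\mathfrak{sl}_n$, then $p\nmid n$. Two invertible $n\times n$ matrices whose commutator is a primitive $n$-th root of unity then induce automorphisms as required.

Conversely, suppose such automorphisms are given. By \cite{St} they lie in the extension of the adjoint group by the diagram automorphisms. This group lifts to a smooth group scheme over the Witt vectors of $k$. The subgroup they generate has order prime to $p$, so it lifts too, the obstructions lying in its second cohomology with values in $\g$. Its fixed submodule in the lifted Lie algebra is a direct summand with zero reduction. Hence the complex Lie algebra of the same type has two commuting automorphisms of finite order without a common nonzero fixed vector. By (\cite{BD1}, \S5) this happens only for $\mathfrak{sl}_n$.
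\end{proof}

\section{Examples}\label{examples}

We now show that the features of Theorem \ref{main} with no complex counterpart do occur.

\begin{example}
Let $p>3$, and let $\g$ be Block's simple Lie algebra \cite{Bl} with basis $e_\alpha$, for $0\neq\alpha\in\mathbb F_p^2$, and bracket
\[
[e_\alpha,e_\beta]=(\alpha_1\beta_2-\alpha_2\beta_1)\,e_{\alpha+\beta}.
\]
The tensor $\Omega=\sum e_\alpha\otimes e_{-\alpha}$ is invariant. An injective additive map $\ell\colon\mathbb F_p^2\to k$ gives an invertible skew derivation $e_\alpha\mapsto\ell(\alpha)e_\alpha$ (compare \cite{BKK}). By the computation in the proof of Proposition \ref{constant}, the tensor $\sum\ell(\alpha)^{-1}e_\alpha\otimes e_{-\alpha}$ is a non-degenerate constant solution.

Next grade $\g$ by $\alpha_1\in\Z/p$, and let $\Omega_j$ be the part of $\Omega$ with $\alpha_1=j$. The component of degree $0$ is abelian, so the usual formula (\cite{BD1}, \S6)
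\[
R(z)=\frac{\Omega_0}{2}+\frac{1}{z^p-1}\sum_{j=0}^{p-1}z^j\,\Omega_j
\]
defines a solution on $\Gm$. It is quasi-periodic with respect to $\mu_p$, and $r(u)=R(1+u)$ has a pole of order $p$.

We claim that $r$ is not equivalent to a series in $u^p$. If it were, by means of $g$, the matrix in \eqref{sigma} would be $\sigma=g(\varepsilon)g(0)^{-1}$. Since $k[[x]]$ is reduced, $\sigma$ would be a point of $\Aut(\g)_{\mathrm{red}}$. Identify $\g$ with $k[X,Y]/(X^p-1,Y^p-1)$ modulo constants, via $e_\alpha=X^{\alpha_1}Y^{\alpha_2}$. The image of $(X-1,Y-1)^2$ is the standard maximal subalgebra, which is preserved by all automorphisms of $\g$ (\cite{Str}, \S4.2), hence by $\Aut(\g)_{\mathrm{red}}$. But the coefficient of $\varepsilon$ in $\sigma$ is $X\partial/\partial X$, which does not preserve it.
\end{example}

\begin{example}
Let $p=2$, and assume that $k$ is not algebraic over $\mathbb F_2$. For odd $d\geq3$ consider the simple Lie algebra $\g=\mathfrak{psl}(k^2\otimes k^d)$, with the invariant tensor dual to the trace form. Let
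\[
C=\Gm\times(\Z/d)^2\subset\mathrm{PGL}_{2d},
\]
where $\Gm$ acts on $k^2$ by $\mathrm{diag}(z,1)$, and $(\Z/d)^2$ acts on $k^d$ through two matrices whose commutator is a primitive $d$-th root of unity. The matrices fixed by $C$ are the $\mathrm{diag}(a,b)\otimes1$. In characteristic $2$ such a matrix has trace zero only if it is scalar. As $C$ is diagonalizable, $\g^C=0$.

Choose an ordinary elliptic curve $E$, and embed the character group $\Z\times(\Z/d)^2$ of $C$ in $\Pic^0(E)$. This defines an extension $A$ of $E$ by $C$, which is a semi-abelian surface. By \eqref{weights} and Proposition \ref{exist} it carries a quasi-periodic solution $R$. The smooth map of formal tori $\widehat A\to\widehat E$ has a section $\varphi$, and $r=R\circ\varphi$ is a non-degenerate solution with a simple pole.

The expansions of the sections of $\g_C$ over $E\smallsetminus\{0\}$ form a space that contains $W_0$, is stable under the $\partial_n$, and meets $\g[[x]]$ trivially. By Proposition \ref{decomp} this space is $W$. Its multipliers lie in $k(E)$ and are integral over the coordinate ring of $E\smallsetminus\{0\}$, so $(X,\cA)=(E,\g_C)$. In particular $\cA$ has a line bundle of infinite order as a direct summand.

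Now let $r'$ be a solution equivalent to $r$ that is the pullback of a rational solution on a one-dimensional group. Apply Theorem \ref{alg} to $r'$, obtaining groups $A'\supset C'$. The coordinates of the functions $\tilde w$ generate a field of transcendence degree $1$, so they are algebraic over $K$. They are thus invariant under the connected group $(C')^\circ_{\mathrm{red}}$, which must act trivially on $\g$. Hence $C'$ is finite, and the sheaf attached to $r'$ becomes trivial after an isogeny. This contradicts Remark \ref{invariant}.

So the torus in Theorem \ref{main} (3) cannot be dispensed with. We do not know whether it is ever needed for odd $p$.
\end{example}

\begin{example}
Our last example concerns solutions $r(x,y)$ of \eqref{cybe} in two variables. It starts from a pencil of Lie brackets, a device also used in \cite{GS}.

Let $p>2$. Let $B$ be the polynomial ring in $P_1,P_2,P_3,Q_1,Q_2,Q_3$ modulo the $p$-th powers of the variables, and let $\int\colon B\to k$ be the coefficient of the top monomial. Fix distinct $c_1,c_2,c_3\in k^\times$. On the space $\g=\ker(\int)/k$ consider the brackets
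\[
[f,h]_x=\sum_{i=1}^3(1-c_ix)\Bigl(\frac{\partial f}{\partial P_i}\frac{\partial h}{\partial Q_i}-\frac{\partial f}{\partial Q_i}\frac{\partial h}{\partial P_i}\Bigr).
\]
For $x=0$ we get the simple Hamiltonian algebra $H(6;\underline1)^{(2)}$ of (\cite{Str}, \S4.2). The form $\int fh$ is non-degenerate on $\g$ and invariant for all these brackets. Let $\Omega$ be the dual tensor. The substitution $P_i\mapsto(1-c_ix)P_i$ is an isomorphism $g(x)$, defined over $k[[x]]$, from the bracket $[\ ,\ ]_x$ to the bracket $[\ ,\ ]_0$. Put
\[
r(x,y)=\frac{(g(x)\otimes g(y))\,\Omega}{x-y}.
\]
Let $\tau(x)$ be the tensor \eqref{casimir} for the bracket $[\ ,\ ]_x$. After applying the inverse of $g(x_1)\otimes g(x_2)\otimes g(x_3)$, the left hand side of \eqref{cybe} becomes
\[
\sum_{i=1}^3\frac{\tau(x_i)}{\prod_{j\neq i}(x_i-x_j)}.
\]
This vanishes because $\tau$ is a polynomial of degree $1$. So $r$ is a non-degenerate skew solution, with a simple pole on the diagonal.

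Suppose that $r$ were equivalent to a solution $r'(x\ominus y)$ over some formal group law. This allows for a change of the coordinate $x$, which can be absorbed in the law. The Lie algebra $W$ of $r'$ would then be isomorphic, by an $L$-linear map, to $x^{-1}\g[x^{-1}]$ with the bracket $[\ ,\ ]_x$. Hence $O=k[x^{-1}]$ and $X=\mathbb P^1$. The fibre of $\cA$ at $x=1/c_i$ has $P_i$ in its centre, so three fibres are not simple. On the other hand, Theorem \ref{alg} shows that all fibres over $E$ are isomorphic to $\g$, and $E$ misses at most two points of $\mathbb P^1$. This is a contradiction, so the theorem of \cite{BD2} fails in every odd characteristic.
\end{example}

\section{Lie superalgebras}

The study of \eqref{cybe} for simple Lie superalgebras was begun by Leites and Serganova \cite{LS}. Here the Killing form may vanish already in characteristic $0$. In this section $k$ has any characteristic other than $2$, tensors and automorphisms are even, and brackets and permutations of factors follow the sign rule.

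\begin{theorem}
Let $\g$ be a finite-dimensional simple Lie superalgebra, and $r$ a non-degenerate solution over $F$. If $r$ has no pole, it is equivalent to a constant solution. Otherwise $\g$ has an even non-degenerate invariant form, and $r$ is the pullback of a quasi-periodic solution along a homomorphism $F\to\widehat A$.
\end{theorem}

\begin{proof}
The spaces $W_n$ are graded, since $r$ is even. The proofs of Propositions \ref{regular} and \ref{pole} and of Theorem \ref{alg}, and of the statements leading to them, use only properties (S1)--(S3) of $\g$. Of these, (S1) and (S3) hold as before.

For (S2), the graded form of Burnside's theorem leaves one alternative to exclude: that an odd invertible operator $J$ supercommutes with $\ad\g$. For homogeneous $a$ and $b$ we would then have
\[
J[a,b]=(-1)^{|a|}[a,Jb]=[Ja,b].
\]
Applying these two rules in both orders gives $J^2[a,b]=(-1)^{|a|}[Ja,Jb]=-J^2[a,b]$. As $p\neq2$, the superalgebra $\g$ would be abelian.
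\end{proof}

\end{document}
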